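\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\parskip 4pt

\title[The zero fiber of the Mumford system]
{The zero fiber of the Mumford system\\ by way of a normalized eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J35, 14H70, 14H40}
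\keywords{Mumford system; Compactified Jacobians; Rational solutions}

\begin{abstract}
We give a short proof of the theorem of Inoue, Vanhaecke and Yamazaki on the fiber of the Mumford system with
spectral curve $y^2=x^{2g+1}$. One eigenvector of the Lax matrix, normalized at infinity, identifies this fiber
with an open part of the compactified Jacobian, linearizes the flows, and yields the rational solution in closed
form. The first two steps apply to every fiber of the system.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

In an algebraic completely integrable system, a general level set of the integrals is an open part of an Abelian
variety on which the motion is linear \cite{AvMV}. A special level set is expected to break up into open parts of
other algebraic groups. Inoue, Vanhaecke and Yamazaki \cite{IVY} worked out this picture for the most degenerate
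level set of the Mumford system, and found in it the rational solutions of the KdV hierarchy \cite{AM,AMM}. The
purpose of this paper is to simplify the proof of their theorem.

The genus $g$ Mumford system \cite{Mum,Van} consists of $g$ commuting vector fields $\X_1,\dots,\X_g$, recalled in
\S 2, on the affine space $M_g\cong\C^{3g+1}$ of matrices
\[
  \ell(x)=\begin{pmatrix} v(x)&w(x)\\ u(x)&-v(x)\end{pmatrix},
\]
where $u$ and $w$ are monic polynomials of degrees $g$ and $g+1$, and $\deg v<g$. We write $u_j,v_j,w_j$ for the
coefficients of $x^j$. For a monic polynomial $h$ of degree $2g+1$, the fiber $M_g(h)$ is the subscheme of $M_g$
defined by $v^2+uw=h$. The \emph{zero fiber} is $M_g(0):=M_g(x^{2g+1})$.

Let $C_g$ be the curve $y^2=x^{2g+1}$, completed by a smooth point $\infty$. We denote by $J_g\subset\bar J_g$ its
generalized and compactified Jacobians, and by $\Theta_g\subset\bar\Theta_g$ their theta divisors (see \S 3). For
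$a=(a_1,\dots,a_g)$ put
\begin{equation}\label{eq:tau}
  \exp\Bigl(\sum_{i=1}^g a_it^{2i-1}\Bigr)=\sum_{n}\chi_n(a)\,t^n,\qquad
  \tau_g=\det\bigl(\chi_{2r-1-j}\bigr)_{1\leqslant r\leqslant g,\ 0\leqslant j<g},
\end{equation}
with $\chi_n=0$ for $n<0$ and $\tau_0=1$. We write $\partial_i=\partial/\partial a_i$, and a prime stands for
$\partial_1$. The following statement contains the results (1)--(3) of \cite[\S 1]{IVY}, that is, Theorems 4.2 and
4.4 and Proposition 5.7 of that paper.

\begin{theorem}\label{thm:main}
Let $g\geqslant1$.
\begin{enumerate}
\item The zero fiber $M_g(0)$ has a stratification by smooth affine varieties $S_0,\dots,S_g$, with $\dim S_k=k$.
  The strata are the orbits of the flows of $\X_1,\dots,\X_g$.
\item There are isomorphisms
  \[
    S_k\cong J_k\setminus\Theta_k\cong\{a\in\C^k\mid\tau_k(a)\ne0\},
  \]
  the second of which comes from an explicit isomorphism of algebraic groups $J_k\cong\C^k$. On $S_k$ one has
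  $\X_i=\partial_i$ for $i\leqslant k$ and $\X_i=0$ for $i>k$. For $k=g$, the resulting rational solution is
  \begin{equation}\label{eq:solution}
    u=x^g+\sum_{i=1}^g(\partial_1\partial_i\log\tau_g)\,x^{g-i},\qquad v=\tfrac12u',\qquad
    w=(x-2\rho_g)u-\tfrac12u'',
  \end{equation}
  where $\rho_g=(\log\tau_g)''$. Its coefficients are the polynomials in $\rho_g,\rho_g',\rho_g'',\dots$ given by
  the recursion \eqref{eq:recursion}.
\item The isomorphism $S_g\cong J_g\setminus\Theta_g$ extends to an isomorphism
  $M_g(0)\cong\bar J_g\setminus\bar\Theta_g$. It takes $\X_1,\dots,\X_g$ to the generators of the action of
  $J_g\cong\C^g$ on $\bar J_g$.
\end{enumerate}
\end{theorem}

The proof in \cite{IVY} has four separate ingredients. The isomorphism in (3) is a theorem of Beauville
\cite{Beau}. The flows are linearized on a dense open set, by separation of variables and a study of the
Abel--Jacobi map of $C_g$. The lower strata are reached through the structure of the boundary of $\bar J_g$. The
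formula $u_{g-1}=\rho_g$ comes from inverting the Abel--Jacobi map and from several determinant identities.
Fittouhi \cite{Fit1,Fit2} later stratified all the singular fibers, and used divisors to relate their strata to
generalized Jacobians.

We replace the four ingredients by one construction. A sheaf outside the theta divisor has a distinguished pair of
sections $\psi$, with poles of orders two and one at infinity. The equation $y\psi=\ell\psi$ defines the Lax matrix,
and this proves Beauville's theorem in the case at hand. A one-line formula gives the variation of $\psi$ under an
infinitesimal translation. It proves the linearization at all points at once, and one of its coefficients gives
\eqref{eq:solution}. The strata are obtained by dividing $\ell$ by a power of $x$. About $\bar J_g$ we use only its
definition as a moduli space.

Since the argument takes place at infinity, it linearizes the flows on the whole of $M_g(h)$ for every $h$ (Theorem
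\ref{thm:linear}). This extension is suggested, but not carried out, in \cite[\S 2.3]{IVY}.

The tools are classical, and our contribution is the short route from them to Theorem \ref{thm:main}. The passage
between matrices and sheaves is that of \cite{Beau}. The vector $\psi$ is an algebraic form of the Baker--Akhiezer
function of Krichever \cite{Kri}, which Segal and Wilson \cite{SW} treat for torsion free sheaves on singular
curves. Linearizing a Lax equation by splitting a cocycle is the method of \cite{AvM,RS,Gri,Beau}. The first formula
in \eqref{eq:solution} is the rational limit of the solution of Jacobi's inversion problem by Kleinian functions;
see \cite{BEL,Buch}.

\noindent
{\it Outline of the paper.} The vector fields are put in Lax form in \S 2, and the Jacobians are described in \S 3.
In \S 4 we construct $\psi$ and prove the geometric assertions of Theorem \ref{thm:main}. The formulas for the
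rational solution are derived in \S 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mumford system in Lax form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The vector fields of the Mumford system are
defined by
\begin{equation}\label{eq:mumford}
  \sum_{i=1}^g z^{g-i}\,\X_i\ell(x)=\Bigl[\ell(x),\ \frac{\ell(z)}{x-z}+u(z)E\Bigr].
\end{equation}
The entries of this identity are the three equations of \cite[(2.1)]{IVY}. Denote the polynomial part of a Laurent
polynomial in $x$ by $(\ )_+$. Then \eqref{eq:mumford} is equivalent to the well-known Lax equations
\begin{equation}\label{eq:lax}
  \X_i\ell=[B_i,\ell],\qquad B_i=\bigl(x^{i-g-1}\ell\bigr)_+-u_{g-i}E\qquad(1\leqslant i\leqslant g),
\end{equation}
because $\sum_{i=1}^g z^{g-i}B_i=\frac{\ell(x)-\ell(z)}{x-z}-u(z)E$. In particular the flows preserve
$-\det\ell=v^2+uw$.

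%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jacobians of the spectral curve}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The compactified Jacobian}\label{sec:jac}
Let $h$ be any monic polynomial of degree $2g+1$. The spectral curve $C: y^2=h(x)$ is the integral projective curve
covered by the affine open sets $U=\{x\ne\infty\}$ and $V=\{x\ne0\}$, where
\[
  \cO(U)=\C[x]\oplus\C[x]\,y,\qquad \cO(V)=\C[x^{-1}]\oplus\C[x^{-1}]\,x^{-g-1}y.
\]
This covering shows that the functions $\eta_i=x^{i-g-1}y$, for $1\leqslant i\leqslant g$, form a basis of
$H^1(C,\cO_C)$. The complement of $U$ is a single smooth point $\infty$. We put $t=y/x^g$, so that $t^{-1}$ is a
local parameter at $\infty$.

Throughout, $R$ is a finitely generated $\C$-algebra, the subscript $R$ denotes the product with $\Spec R$, and
$\eps^2=0$. ``Near $\infty$'' means on a Zariski neighborhood of $\infty_R$ in $C_R$. The symbol $O(t^n)$ stands for
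$t^n$ times a function which is regular near $\infty$; for example, $x^{-1}=t^{-2}+O(t^{-4})$. For a sheaf $\cL$ we
write $\cL(n)=\cL\otimes\cO(n\infty)$.

A \emph{family} over $R$ is an $R$-flat coherent sheaf $\cL$ on $C_R$ whose fibers are torsion free of rank one,
with $h^0-h^1=1-g$. By flatness, a family is invertible over the smooth part of $C$, in particular near $\infty$. We
recall the standard description of the two Jacobians; see \cite{DS,AK1,AK2} for the first and
\cite[\S\S 8.4, 9.2]{BLR} for the second.
\begin{enumerate}
\item[$\bullet$] The compactified Jacobian $\bar J$ is the scheme whose $R$-points are, functorially in $R$, the
  families over $R$, up to isomorphism and tensor product with invertible $R$-modules.
\item[$\bullet$] The generalized Jacobian $J\subset\bar J$ is the open subscheme of invertible sheaves. It is a
  connected algebraic group with Lie algebra $H^1(C,\cO_C)$, and it acts on $\bar J$ by tensor product.
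\end{enumerate}
The theta divisors are the closed subsets $\bar\Theta=\{\cL\in\bar J\mid h^0(\cL(g-1))\ne0\}$ and
$\Theta=\bar\Theta\cap J$.

Let $N_i$ be the invertible sheaf on $C_{\C[\eps]}$ generated by the function $1-\eps\eta_i$ on $U$ and by $1$ on
$V$. The tangent vectors $N_1,\dots,N_g$ form a basis of the Lie algebra of $J$. The corresponding generators
$\Y_1,\dots,\Y_g$ of the action are vector fields on $\bar J$: by definition, $\Y_i$ sends an $R$-point $\cL$ to the
$R[\eps]$-point $N_i\otimes\cL$.

\subsection{The cuspidal curve}
For $h=x^{2g+1}$ these objects are $C_g,\bar J_g,J_g,\bar\Theta_g,\Theta_g$. In this case $x=t^2$, $y=t^{2g+1}$ and
$\eta_i=t^{2i-1}$, and $t$ is a coordinate on the normalization $\PP^1$. A function on $\PP^1$ which is regular at
$t=0$ is regular at the cusp of $C_g$ exactly when its Taylor series contains none of $t,t^3,\dots,t^{2g-1}$.

For $a\in R^g$, let $L_a$ be the sheaf on $(C_g)_R$ of those regular functions $\phi$ on the normalization for which
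$\exp(\sum a_it^{2i-1})\,\phi$ contains none of these powers. In terms of the expansion $\phi=\sum_j\phi_jt^j$ at
$t=0$, the condition is
\begin{equation}\label{eq:La}
  \sum_{j}\chi_{2r-1-j}(a)\,\phi_j=0\qquad(1\leqslant r\leqslant g).
\end{equation}
The sheaf $L_a$ is invertible: it is generated by $1$ on $V$, and by $(\sum_{n<2g}\chi_n(a)t^n)^{-1}$ near the cusp.
Multiplication of functions gives $L_a\otimes L_b=L_{a+b}$, and $L_{\eps e_i}=N_i$ for the standard basis vectors
$e_i$.

\begin{lemma}\label{lem:cusp}
The map $a\mapsto L_a$ is an isomorphism of algebraic groups $\C^g\to J_g$. It takes $\partial_i$ to $\Y_i$, and the
zero set of $\tau_g$ onto $\Theta_g$.
\end{lemma}

\begin{proof}
We have just seen that the map is a homomorphism taking $\partial_i$ to $\Y_i$, so it is bijective on Lie algebras.
Since $J_g$ is connected, it is surjective with finite kernel. The kernel is zero because $\C^g$ has no torsion. The
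global sections of $L_a(g-1)$ are the polynomials of degree less than $g$ which satisfy \eqref{eq:La}, and $\tau_g$
is the determinant of this linear system.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibers of the Mumford system}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \S\S \ref{sec:frame} and \ref{sec:flow} the polynomial $h$ is arbitrary.

\subsection{The matrix of a sheaf}\label{sec:frame}

\begin{definition}
Let $\cL$ be a family over $R$ and put $\cF=\cL(g-1)$. A \emph{frame} of $\cF$ is a column $\psi={}^t(q,p)$ of
sections of $\cF$ over $U_R$ such that, near $\infty$,
\begin{equation}\label{eq:frame}
  t^{-1}p\ \text{ generates }\cF\qquad\text{and}\qquad q=\bigl(t+O(t^{-1})\bigr)\,p.
\end{equation}
\end{definition}

Each $R$-point of $\bar J$ is represented by a family whose restriction to $\infty_R$ is trivial, and this family is
unique up to isomorphism. We always use this representative.

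\begin{lemma}\label{lem:frame}
Let $\cL$ be an $R$-point of $\bar J\setminus\bar\Theta$, and let $\cF=\cL(g-1)$.
\begin{enumerate}
\item The sheaf $\cF$ has a frame $\psi$, unique up to a factor in $R^*$. Its entries form a basis of $\cF(U_R)$
  over $R[x]$.
\item The matrix $\ell$ over $R[x]$ defined by $y\psi=\ell\psi$ is an $R$-point of $M_g(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibers of $\cF$ have $h^0=h^1=0$. By base change \cite[III.12.11]{Har}, $H^0(\cF)=H^1(\cF)=0$, and so
$H^0(\cF(n))\cong H^0(\cF(n)/\cF)$ for all $n\geqslant0$. In other words, every principal part at $\infty$ belongs
to exactly one element of $\cF(U_R)$.

Choose a generator $\sigma$ of $\cF$ near $\infty$. The principal parts form a free $R$-module with basis
$t\sigma,t^2\sigma,t^3\sigma,\dots$. Condition \eqref{eq:frame} says that $p$ has principal part $ct\sigma$ with
$c\in R^*$, and that $q$ has the same principal part as $tp$. So there is exactly one frame for each $c$. The
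sections
\[
  p,\quad q,\quad xp,\quad xq,\quad x^2p,\quad\dots
\]
have leading terms $ct\sigma,ct^2\sigma,ct^3\sigma,\dots$. Hence they form a basis of $\cF(U_R)$ over $R$.

(2) The section $yp-x^gq=x^g(tp-q)$ has a pole of order at most $2g$, so it is a combination of the first $2g$
members of this basis. Thus the second row of $\ell$ is $(u,-v)$, with $u$ monic of degree $g$ and $\deg v<g$. From
$y^2=h$ we get $\ell^2=h\cdot\mathrm{Id}$. The lower left entry of this equation is $u\operatorname{tr}\ell=0$.
Since $u$ is monic, the first row of $\ell$ has the form $(v,w)$. The diagonal entries now give $uw=h-v^2$, so $w$
is monic of degree $g+1$.
\end{proof}

\begin{theorem}[Beauville]\label{thm:iso}
The map $\cL\mapsto\ell$ is an isomorphism of schemes $\bar J\setminus\bar\Theta\to M_g(h)$.
\end{theorem}

\begin{proof}
Frames are preserved by base change, so the map is functorial in $R$. We show that it is bijective on $R$-points.

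It is injective because $\ell$ determines $\cF$. Indeed, $\cF(U_R)$ is the module $R[x]q\oplus R[x]p$ with
$y\psi=\ell\psi$, and the extension across $\infty$ is the one generated by $t^{-1}p$.

For surjectivity, take an $R$-point $\ell$ of $M_g(h)$ and a column of symbols $\psi={}^t(q,p)$. Since
$\ell^2=h\cdot\mathrm{Id}$ and $\deg\ell\leqslant g+1$, the rule $y\psi=\ell\psi$ makes
\[
  R[x]\,q\oplus R[x]\,p\qquad\text{and}\qquad R[x^{-1}]\,x^{-1}q\oplus R[x^{-1}]\,x^{-1}p
\]
into modules over $\cO(U_R)$ and $\cO(V_R)$. They glue to a sheaf $\cF$ whose direct image under
$x:C_R\to\PP^1_R$ is $\cO_{\PP^1_R}(-1)^{\oplus2}$. Therefore $\cF$ is flat, and its fibers are torsion free of rank
one with $h^0=h^1=0$. So $\cF(1-g)$ is an $R$-point of $\bar J\setminus\bar\Theta$. Near $\infty$, the second row of
$y\psi=\ell\psi$ gives
\[
  q=\frac{y+v}{u}\,p=\bigl(t+O(t^{-1})\bigr)\,p.
\]
As $x^{-1}q$ and $x^{-1}p$ generate $\cF$ there, it follows that $t^{-1}p$ is a generator. Thus $\psi$ is a frame,
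and its matrix is $\ell$.
\end{proof}

\subsection{Linearization of the vector fields}\label{sec:flow}

\begin{theorem}\label{thm:linear}
For every $h$, the isomorphism of Theorem \ref{thm:iso} takes $\Y_i$ to $\X_i$ for $i=1,\dots,g$.
\end{theorem}

\begin{proof}
Let $\cF$, $\psi$ and $\ell$ be as in Lemma \ref{lem:frame}. We claim that
\begin{equation}\label{eq:key}
  \tilde\psi={}^t(\tilde q,\tilde p):=(1-\eps\eta_i)(1+\eps B_i)\,\psi
\end{equation}
is a frame of $N_i\otimes\cF$. Its entries are sections over $U$, because $B_i$ is polynomial in $x$ and
$1-\eps\eta_i$ generates $N_i$ on $U$. Since $\eta_i\psi=x^{i-g-1}\ell\psi$, we have $\tilde\psi=\psi-\eps K\psi$,
where by \eqref{eq:lax}
\[
  K=x^{i-g-1}\ell-B_i=
  \begin{pmatrix}
    O(t^{-2})&u_{g-i}+O(t^{-2})\\
    u_{g-i}\,t^{-2}+O(t^{-4})&O(t^{-2})
  \end{pmatrix}.
\]
Using $q=(t+O(t^{-1}))p$, we obtain
\begin{equation}\label{eq:variation}
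  \tilde q=\bigl(1-\eps u_{g-i}t^{-1}+O(t^{-2})\bigr)\,q,\qquad
  \tilde p=\bigl(1-\eps u_{g-i}t^{-1}+O(t^{-2})\bigr)\,p.
\end{equation}
Both factors are units near $\infty$, and their ratio is $1+O(t^{-2})$. As $N_i$ is generated by $1$ near $\infty$,
the conditions \eqref{eq:frame} hold for $\tilde\psi$, which proves the claim. By \eqref{eq:key}, the matrix of
multiplication by $y$ in this frame is
\[
  (1+\eps B_i)\,\ell\,(1+\eps B_i)^{-1}=\ell+\eps[B_i,\ell]=\ell+\eps\,\X_i\ell.\qedhere
\]
\end{proof}

\subsection{Stratification of the zero fiber}
We now prove Theorem \ref{thm:main}, apart from the formulas for the rational solution. For
$0\leqslant k\leqslant g$ put
\[
  M_k(0)_{reg}=\{\ell\in M_k(0)\mid\ell(0)\ne0\},\qquad S_k=x^{g-k}M_k(0)_{reg}\subset M_g(0).
\]
Dividing a matrix by the largest possible power of $x$ shows that $M_g(0)$ is the disjoint union of the $S_k$. None
of them is empty: $M_0(0)_{reg}$ is the point $\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$, and for
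$k\geqslant1$ one can take $v=1$ and factor $x^{2k+1}-1$ as $uw$.

\noindent{\it The open stratum.}
Let $\cF$ be the sheaf of a point $\ell\in M_g(0)$. Its fiber at the cusp $x=y=0$ is the quotient of
$\C q\oplus\C p$ by the entries of $\ell(0)\psi$. Since $\det\ell(0)=0$, this fiber has dimension one exactly when
$\ell(0)\ne0$. By Nakayama's lemma, this is the condition for the torsion free sheaf $\cF$ to be invertible. So
Theorems \ref{thm:iso} and \ref{thm:linear} give assertion (3). Together with Lemma \ref{lem:cusp}, they also give
\begin{equation}\label{eq:open}
  M_g(0)_{reg}\cong J_g\setminus\Theta_g\cong\{a\in\C^g\mid\tau_g(a)\ne0\},\qquad \X_i=\partial_i.
\end{equation}

\noindent{\it The lower strata.}
The map $\ell\mapsto x^{g-k}\ell$ embeds $M_k$ in $M_g$ as an affine subspace. By \eqref{eq:lax}, the matrix $B_i$
of $x^{g-k}\ell$ equals the matrix $B_i$ of $\ell$ if $i\leqslant k$. If $i>k$, it equals $x^{i-k-1}\ell$, which
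commutes with $\ell$. So the embedding respects $\X_1,\dots,\X_k$, and $\X_{k+1},\dots,\X_g$ vanish on its image.
Applying \eqref{eq:open} in genus $k$, we obtain the isomorphisms and the vector fields in (2). In particular $S_k$
is smooth, affine and connected, of dimension $k$.

It also follows that the flows preserve each closed set $x^{g-k}M_k(0)=S_0\cup\dots\cup S_k$, hence each $S_k$. The
$\X_i$ span every tangent space of $S_k$, so $S_k$ is a single orbit. Finally, $M_k(0)$ is defined by $2k+1$
equations in $\C^{3k+1}$, so it has no component of dimension less than $k$. Hence the closure of $S_k$ is
$S_0\cup\dots\cup S_k$. This proves (1). \qed

\begin{remark}
The scheme $M_g(0)$ is a complete intersection with a smooth dense open subset, so it is reduced. Thus (3) may be
read as a statement about schemes or about varieties. If $u(0)\ne0$, the equation $y\psi=\ell\psi$ shows that the
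section $p$ of $\cL(g)$ vanishes exactly on the divisor $u(x)=0$, $y=v(x)$. So our correspondence between $\ell$ and
$\cL$ is the one described in \cite[Remark 4.3]{IVY}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rational solution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{eq:open}, the matrix $\ell$ of $L_a$ satisfies $\partial_i\ell=\X_i\ell$ for all $i$. It remains to
compute this matrix.

\subsection{The closed formula}

\begin{proposition}\label{prop:solution}
For $\tau_g(a)\ne0$, the matrix of $L_a$ is given by \eqref{eq:solution}.
\end{proposition}

\begin{proof}
We work over $R=\C[a_1,\dots,a_g,\tau_g^{-1}]$. The sheaf $L_a(g-1)$ is generated by $t^{g-1}$ near $\infty$. So it
has a unique frame $\psi$ whose second entry is a monic polynomial $p=t^g+p_{g-1}t^{g-1}+\dots+p_0\in R[t]$.

By \eqref{eq:tau} we have $\chi_n'=\chi_{n-1}$. Hence $\tau_g$ is the Wronskian of $\chi_1,\chi_3,\dots,\chi_{2g-1}$
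with respect to $a_1$, and the equations \eqref{eq:La} for $p$ say that these $g$ functions are annihilated by
$\partial_1^g+p_{g-1}\partial_1^{g-1}+\dots+p_0$. Liouville's formula for the Wronskian gives
\[
  p_{g-1}=-\partial_1\log\tau_g.
\]

Substituting $a+\eps e_i$ for $a$ turns $\psi$ into the frame $\psi+\eps\,\partial_i\psi$ of
$L_{a+\eps e_i}(g-1)=N_i\otimes L_a(g-1)$. Formula \eqref{eq:key} gives a frame $\tilde\psi$ of the same sheaf, and
$\tilde p$ is monic by \eqref{eq:variation}. So the two frames are equal. The coefficient of $t^{g-1}$ in
$p+\eps\,\partial_ip=\tilde p$ now gives
\[
  u_{g-i}=-\partial_ip_{g-1}=\partial_1\partial_i\log\tau_g.
\]

In particular $u_{g-1}=\rho_g$. The coefficient of $x^{2g}$ in $v^2+uw=x^{2g+1}$ gives $w_g=-\rho_g$, so
$B_1=\left(\begin{smallmatrix}0&x-2\rho_g\\1&0\end{smallmatrix}\right)$. The first column of $\ell'=[B_1,\ell]$
reads $v'=(x-2\rho_g)u-w$ and $u'=2v$. These are the other two formulas.
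\end{proof}

\subsection{The recursion}
Let $1\leqslant k\leqslant g$ and put $u_{-1}=0$. Take the coefficient of $x^{g-k}$ in the last formula of
\eqref{eq:solution}, and the coefficient of $x^{2g-k}$ in $v^2+uw=x^{2g+1}$. The result is
\begin{equation}\label{eq:recursion}
\begin{split}
  u_{g-k-1}-w_{g-k}&=\tfrac12u_{g-k}''+2\rho_g\,u_{g-k},\\
  u_{g-k-1}+w_{g-k}&=-\sum_{j=g-k}^{g-1}u_jw_{2g-k-j}-\sum_{j=g-k+1}^{g-1}v_jv_{2g-k-j}.
\end{split}
\end{equation}
Starting from $u_{g-1}=-w_g=\rho_g$ and using $v_j=\frac12u_j'$, these equations express the coefficients of $\ell$,
one after another, as polynomials in $\rho_g$ and its derivatives. This is the algorithm of \cite[\S 5.2]{IVY}, and
the proof of Theorem \ref{thm:main} is complete.

\begin{example}
For $g=2$ we have $\tau_2=a_1^3/3-a_2$, and
\[
  p=t^2-\frac{a_1^2}{\tau_2}\,t+\frac{a_1}{\tau_2},\qquad
  u=x^2+\Bigl(\frac{2a_1}{\tau_2}-\frac{a_1^4}{\tau_2^2}\Bigr)x+\frac{a_1^2}{\tau_2^2}.
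\]
\end{example}

\begin{remark}
The link with the KdV equation can be read off from these formulas. For $g\geqslant2$, \eqref{eq:solution} gives
$\partial_2\rho_g=u_{g-2}'$, and \eqref{eq:recursion} gives $u_{g-2}=\frac14\rho_g''+\frac32\rho_g^2$. Hence
$f=2\rho_g$ satisfies $\partial_2f=\frac14f'''+\frac32ff'$. For the whole hierarchy, see \cite[\S 6]{IVY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M. Adler and J. Moser, \emph{On a class of polynomials connected with the Korteweg--de Vries equation},
Comm. Math. Phys. \textbf{61} (1978), 1--30.

\bibitem{AvM} M. Adler and P. van Moerbeke, \emph{Linearization of Hamiltonian systems, Jacobi varieties and
representation theory}, Adv. Math. \textbf{38} (1980), 318--379.

\bibitem{AvMV} M. Adler, P. van Moerbeke and P. Vanhaecke, \emph{Algebraic integrability, Painlev\'e geometry and
Lie algebras}, Springer, 2004.

\bibitem{AMM} H. Airault, H. P. McKean and J. Moser, \emph{Rational and elliptic solutions of the Korteweg--de Vries
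equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977), 95--148.

\bibitem{AK1} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980),
50--112.

\bibitem{AK2} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme II}, Amer. J. Math. \textbf{101}
(1979), 10--41.

\bibitem{Beau} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement
int\'egrables}, Acta Math. \textbf{164} (1990), 211--235.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Buch} V. M. Buchstaber, \emph{The Mumford dynamical system and hyperelliptic Kleinian functions},
Funktsional. Anal. i Prilozhen. \textbf{57} (2023), no.~4, 27--45; arXiv:2402.09218.

\bibitem{BEL} V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin, \emph{Rational analogs of Abelian functions},
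Funct. Anal. Appl. \textbf{33} (1999), 83--94.

\bibitem{DS} C. D'Souza, \emph{Compactification of generalised Jacobians}, Proc. Indian Acad. Sci. Sect. A Math.
Sci. \textbf{88} (1979), 419--457.

\bibitem{Fit1} Y. Fittouhi, \emph{Stratifications of the singular fibers of Mumford systems} (in French),
arXiv:1902.07994.

\bibitem{Fit2} Y. Fittouhi, \emph{Description of generalized Jacobians of singular hyperelliptic curves through
phase spaces of Mumford systems} (in French), arXiv:1902.08011.

\bibitem{Gri} P. Griffiths, \emph{Linearizing flows and a cohomological interpretation of Lax equations}, Amer. J.
Math. \textbf{107} (1985), 1445--1484.

\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{IVY} R. Inoue, P. Vanhaecke and T. Yamazaki, \emph{Singular fiber of the Mumford system and rational
solutions to the KdV hierarchy}, Comm. Pure Appl. Math. \textbf{63} (2010), 508--532; arXiv:0806.2362.

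\bibitem{Kri} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian
Math. Surveys \textbf{32} (1977), no.~6, 185--213.

\bibitem{Mum} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{RS} A. G. Reyman and M. A. Semenov-Tian-Shansky, \emph{Reduction of Hamiltonian systems, affine Lie
algebras and Lax equations II}, Invent. Math. \textbf{63} (1981), 423--432.

\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61}
(1985), 5--65.

\bibitem{Van} P. Vanhaecke, \emph{Integrable systems in the realm of algebraic geometry}, 2nd ed., Lecture Notes in
Math. 1638, Springer, 2001.

\end{thebibliography}

\end{document}
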